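\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\nm}{\nabla^m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Energy quantization for the Adams inequality of arbitrary order:\\ the non-Hilbert case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that bounded sequences of solutions to the Euler--Lagrange equation of Adams' inequality in $W^{m,n/m}(\Omega)$ lose energy only in integer multiples of the Adams level. The result holds for all integers $1\le m<n$, for solutions of any sign, and in Lipschitz domains. Earlier quantization theorems require $m=1$ or $n=2m$. The proof is a blow-up analysis on a logarithmic scale, which needs neither a Green function nor a classification of entire solutions. It also gives mass quantization and a priori bounds for the associated mean field equation, from which we deduce an existence theorem.
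\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain, let $1\le m<n$ be an integer, and introduce the conjugate exponents $p:=\frac nm$ and $q:=\frac n{n-m}$. We write $\nm=\Delta^{m/2}$ for $m$ even and $\nm=\nabla\Delta^{(m-1)/2}$ for $m$ odd, and study the equation
\begin{equation}\label{model}
\cL u:=(\nm)^*\big(|\nm u|^{p-2}\nm u\big)=\lambda|u|^{q-2}u\,\e^{|u|^q}\quad\mbox{in }\Omega .
\end{equation}
It describes the critical points of $\int_\Omega\e^{|u|^q}$ at a prescribed value of the energy $E(u):=\int_\Omega|\nm u|^p$. Adams \cite{Adams}, extending Moser \cite{Moser}, proved that
\begin{equation}\label{adams}
\sup_{u\in W^{m,p}_0(\Omega),\ E(u)\le\Lambda}\ \int_\Omega\e^{|u|^q}<+\infty ,
\end{equation}
with a sharp level $\Lambda$ which can be written as
\[
\Lambda=\kappa\,n^{p-1},\qquad \kappa:=\int_{S^{n-1}}\big|\nm\log|x|\big|^p .
\]
From this level on, sequences of solutions may concentrate. The quantization problem asks whether the energy lost in the limit is always an integer multiple of $\Lambda$. This can be expected only for exact solutions, since Costa and Tintarev \cite{CT} showed that it fails for Palais--Smale sequences already in the plane.

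Most of what is known concerns the Hilbert case $n=2m$, where $\cL=(-\Delta)^m$. For positive solutions in the plane, after the work of Adimurthi and Struwe \cite{AS}, quantization was proved by Druet \cite{Druet} and sharpened by Druet and Thizy \cite{DT}. Struwe \cite{Struwe} treated $n=4$ with Navier conditions. Martinazzi and Struwe \cite{MS} treated all even dimensions with Dirichlet conditions, for positive solutions with $\lambda\to0$. The other case which has been studied is $m=1$, where $\cL$ is the $n$-Laplacian. Here we refer to the multibubble analysis of Adimurthi and Yang \cite{AY}, to \cite{HWZ} for the ball, and to the recent energy identity in \cite{nLap}.

The picture is similar for the mean field equation $\cL u=\rho\,\e^u/\int_\Omega\e^u$. The planar theory goes back to \cite{NS,BM,LS}. Quantization of the mass $\rho$ under Dirichlet conditions is due to Robert and Wei \cite{RW} for $n=2m=4$, to Martinazzi and Petrache \cite{MP} for $n=2m$, and to Esposito and Morlando \cite{EM} for $m=1$.

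As far as we know, both problems are open in all the remaining cases,
\begin{equation}\label{range}
m\ge2,\qquad n\ne2m .
\end{equation}
In this range $\cL$ is nonlinear, so there is no Green representation. It is also of higher order, so there is in general no comparison principle. Moreover, the usual blow-up procedure leads to entire solutions of $\cL u=\e^u$, for which we know of no classification.

The purpose of this paper is to solve both problems for all $1\le m<n$. We rescale the amplitude of the solution together with the \emph{logarithm} of the distance to a point. In these variables a bubble becomes a corner in the graph of a function of one variable, and its energy is determined by the slope of the adjacent segment.

\subsection{Assumptions and main results}
We consider the more general equations
\begin{align}
\cL u&=\lambda Vf(u),\label{eqA}\\
\cL u&=\rho\,\frac{V\e^u}{\int_\Omega V\e^u},\label{eqL}
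\end{align}
under the following assumptions.
\begin{enumerate}
\item[$(H_1)$] $\Omega$ is a bounded Lipschitz domain, $V$ is positive and Lipschitz on $\overline\Omega$, and $X$ is a closed subspace of $W^{m,p}(\Omega)$ with $W^{m,p}_0(\Omega)\subset X\subset W^{1,p}_0(\Omega)$.
\item[$(H_2)$] $f\in C(\R)$ has a positive primitive $F$ such that $\displaystyle\lim_{|t|\to\infty}\frac{tf(t)}{|t|^qF(t)}=q$.
\item[$(H_3)$] $\partial\Omega$ is smooth, and either $X=W_0^{m,p}(\Omega)$, or $m=2$ and $X=W^{2,p}\cap W^{1,p}_0(\Omega)$.
\end{enumerate}
Set $A(P):=|P|^{p-2}P$. By a solution of $\cL u=H$ we mean a function $u\in X$ such that
\[
\int_\Omega A(\nm u)\cdot\nm\varphi=\int_\Omega H\varphi\qquad\mbox{for all }\varphi\in X .
\]
Thus $X$ encodes the boundary conditions, and both Dirichlet and Navier conditions are allowed.

\begin{thm}\label{thmA}
Assume $(H_1)$ and $(H_2)$. Let $0<\lambda_k\to\lambda_0\in[0,\infty)$, and let $u_k$ be solutions of \eqref{eqA} with $\lambda=\lambda_k$, bounded in $W^{m,p}(\Omega)$. Then, along a subsequence, $u_k$ converges weakly to a solution $u_0$ of \eqref{eqA} with $\lambda=\lambda_0$, and there is an integer $I\ge0$ such that
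\begin{equation}\label{quant}
E(u_k)\to E(u_0)+I\Lambda .
\end{equation}
Moreover, there are points $x^i_k\in\Omega$, radii $r^i_k\to0$ and signs $\varsigma_i$, $1\le i\le I$, such that:
\begin{enumerate}
\item[i)] $\nm u_k-\nm u_0-\sum_{i=1}^I\Theta^i_k\to0$ in $L^p(\Omega)$, where
\[
\Theta_k^i(x):=\varsigma_i\,n^{1/q}\,|\log r_k^i|^{-1/p}\ \mathbf 1_{\{r^i_k<|x-x^i_k|<1\}}\,\nm\log\frac1{|x-x_k^i|}\,;
\]
\item[ii)] $\log\lambda_k$ and $\log\dist(x^i_k,\partial\Omega)$ are $o(\log r^i_k)$;
\item[iii)] if $i\ne j$, then either $\log r^i_k/\log r^j_k$ tends to $0$ or $\infty$, or $\log|x^i_k-x^j_k|=o(\log r^i_k)$.
\end{enumerate}
\end{thm}

For $X=W^{m,p}_0(\Omega)$, or under $(H_3)$, the boundedness assumption just means $E(u_k)\le C$. One cannot add that $u_0=0$ or that the points $x^i_k$ have distinct limits, because of the planar sign-changing examples in \cite{MTV}.

A model case of \eqref{range} is $m=2$ with Navier conditions in a smooth domain. Then \eqref{eqA} is the Hamiltonian system
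\[
-\Delta u=|v|^{\frac{4-n}{n-2}}v,\qquad-\Delta v=\lambda Vf(u)\quad\mbox{in }\Omega,\qquad u=v=0\quad\mbox{on }\partial\Omega ,
\]
and $\int_\Omega|v|^{n/(n-2)}$ is lost in multiples of $|S^{n-1}|(n-2)^{n/2}n^{n/2-1}$, for every $n\ge3$.

For the mean field equation the quantum is
\[
\Lambda_1:=q^{p-1}\Lambda=\kappa\,(nq)^{p-1},
\]
which equals $8\pi$ for $(m,n)=(1,2)$ and $64\pi^2$ for $(m,n)=(2,4)$.

\begin{thm}\label{thmL}
Assume $(H_1)$ and $(H_3)$. Let $0<\rho_k\to\rho_0\in[0,\infty)$, and let $u_k$ solve \eqref{eqL} with $\rho=\rho_k$. If $\rho_0$ is not a positive integer multiple of $\Lambda_1$, then $(u_k)_k$ is bounded in $W^{m,p}(\Omega)\cap L^\infty(\Omega)$.
\end{thm}

We outline the argument. In Section \ref{Sec_scaling} we attach to each sequence of points a profile $\psi(t)$, the limit of the normalised means of $u_k$ over balls of radius $\e^{-tT_k}$. Such logarithmic profiles come from Moser's example. They were used to describe bounded sequences in the plane in \cite{BMM,AT}, and Palais--Smale sequences in \cite{CT}, where the set on which a profile touches an obstacle already plays a role. Our main step is to show that at almost every $t$ all derivatives of orders $1,\dots,m$ are strongly approximated by those of a multiple of the logarithm. This uses only the monotonicity of $A$ and the inequalities of Hardy and Adams. It allows us to express both the flux and the Pohozaev identity in terms of $\psi'(t)$. In Section \ref{Sec_blowup} we compare the two identities, as is done at an isolated blow-up point in \cite{RW,MP}. This fixes the slope at the last contact with the obstacle, and rules out both earlier contacts and branching.

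As a consequence of Theorem \ref{thmL}, in Section \ref{Sec_Existence} we extend the existence result of \cite{EM} to every order. Let $\cB_N$ be the space of probability measures on $\overline\Omega$ supported in at most $N$ points, with the weak topology.

\begin{thm}\label{thmE}
Assume $(H_1)$ with $\partial\Omega$ smooth and $X=W^{m,p}_0(\Omega)$. If $N\ge1$ and $\cB_N$ is not contractible, then \eqref{eqL} has a solution for every $\rho\in(N\Lambda_1,(N+1)\Lambda_1)$.
\end{thm}

\noindent\textbf{Notation.} We denote by $\|\cdot\|$ the norm of $W^{m,p}(\Omega)$, by $D^ju$ the array of all derivatives of order $j$, and by $u_B$ the mean of $u$ over $B$. Integrals in $x$ with no domain indicated are taken over $\Omega$. We set
\[
\ell(x):=\log\frac1{|x|},\qquad [u]_y(x):=\sum_{j=1}^m|x-y|^{j-m}|D^ju(x)| .
\]
The positive constants $c,C$ do not depend on $k$.

\section{Preliminary results}\label{Sec_Prel}

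\subsection{Functional and elliptic estimates}
Functions in $W^{m,p}(\Omega)$ are extended to $\R^n$ by a fixed bounded linear operator with values in $W_0^{m,p}$ of a large ball. The next lemma collects the classical inequalities of Sobolev, Hardy, Poincar\'e, Adams and Calder\'on--Zygmund. Hardy's inequality applies because $(m-j)p<n$ for $j\ge1$.

\begin{lemma}
For all $u\in W^{m,p}(\Omega)\setminus\{0\}$, all $y\in\R^n$ and all balls $B$,
\begin{gather}
\|\nabla u\|_{L^n(\R^n)}+\|[u]_y\|_{L^p(\R^n)}\le C\|u\|,\label{hardy}\\
\frac1{|B|}\int_B|u-u_B|^n\le C\|u\|^n,\label{poinc}\\
\int\exp\big(c|u|^q/\|u\|^q\big)\le C,\label{trud}
\end{gather}
and $\e^{K|u|^q}\in L^1(\Omega)$ for all $K$. If $u\in W^{m,p}_0(\Omega)$, or if $(H_3)$ holds and $u\in X$, then
\begin{equation}\label{CZ}
\|u\|\le C\|\nm u\|_{L^p(\Omega)} .
\end{equation}
\end{lemma}

The map $A:L^p\to L^q$ is uniformly continuous on bounded sets. By strict monotonicity and homogeneity, for each $\varepsilon>0$,
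\begin{equation}\label{mono}
|P-Q|^p\le C_\varepsilon\big(A(P)-A(Q)\big)\cdot(P-Q)+\varepsilon|Q|^p .
\end{equation}
The following three lemmas are proved in the Appendix.

\begin{lemma}\label{point}
Let $u\in W^{m,p}(\Omega)$, and let $S\subset\Omega$ have measure $r^n>0$. Then there is $x\in S$ such that $|u(x)-u_{B_r(x)}|\le C\|u\|$.
\end{lemma}

\begin{lemma}\label{poho}
Let $u$ solve $\cL u=VG'(u)$, where $G\in C^1(\R)$ and $|G(s)|+|G'(s)|\le K\e^{K|s|^q}$ for some $K$. Let $Y\in C_c^\infty(\R^n;\R^n)$. Suppose that $Y$ is supported in $\Omega$, or that $(H_3)$ holds and $Y$ is tangent to $\partial\Omega$. Then
\[
\int\Big(A(\nm u)\cdot\mathcal C_Yu-\frac1p|\nm u|^p\dv Y\Big)=-\int G(u)\dv(VY),
\]
where $\mathcal C_Y:=\nm(Y\cdot\nabla)-(Y\cdot\nabla)\nm$ is an operator of order $m$.
\end{lemma}

\begin{lemma}\label{bounded}
Assume $(H_3)$. If $\cL u=H$ and $\|u\|+\|H\|_{L^n(\Omega)}\le K$, then $\|u\|_\infty\le C(K)$.
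\end{lemma}

Finally, $\nm\ell$ is a nonzero multiple of $|x|^{-m}$ for $m$ even, and of $|x|^{-m-1}x$ for $m$ odd. So $A(\nm\ell)$ is a multiple of $|x|^{m-n}$ or of $|x|^{m-n-1}x$. Away from the origin $\dv(|x|^{m-n-1}x)=(m-1)|x|^{m-1-n}$ and $\Delta^j|x|^{2j-n}=0$ for $j\geq1$. Hence
\begin{equation}\label{fund}
\cL\ell=0\quad\mbox{in }\R^n\setminus\{0\}.
\end{equation}

\subsection{Consequences of the assumptions}
Condition $(H_2)$ holds for $f(t)=|t|^at\,\e^{|t|^q+\alpha|t|^b}$ with $a>-1$, $0<b<q$ and $\alpha\in\R$, and in particular for \eqref{model}. Integrating it gives
\begin{equation}\label{Fgrowth}
\log F(t)\sim|t|^q\ \mbox{ as }|t|\to\infty,\qquad F(t)+|f(t)|\le C\e^{2|t|^q}.
\end{equation}
Moreover $tf(t)>0$ for large $|t|$. If $u_k$ is as in Theorem \ref{thmA}, testing the equation with $u_k$ therefore shows that the measures
\begin{equation}\label{Ek}
\cE_k(S):=\int_S\lambda_kV|u_kf(u_k)|\qquad\mbox{satisfy}\qquad\cE_k(\Omega)\le C .
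\end{equation}

\section{Scaling and neck identities}\label{Sec_scaling}
We shall pass to the limit around all sequences of points at once. For this reason, in Sections \ref{Sec_scaling} and \ref{Sec_blowup} limits in $k$ are taken along a fixed free ultrafilter, and ``for large $k$'' means for all $k$ in some set of the ultrafilter. The finitely many limit relations obtained at the end then hold along an ordinary subsequence. We often drop the index $k$.

\subsection{The scaling}
The two equations are treated together. For $\theta\in[0,\infty)$, let
\[
h(s)=|s|^q-\theta\quad\mbox{(Adams case)}\qquad\mbox{or}\qquad h(s)=s-\theta\quad\mbox{(Liouville case)}.
\]
Given numbers $T_k\to\infty$, functions $w_k\in X$ and positive functions $G_k\in C^1(\R)$, set
\[
\sigma_k:=V|h'(w_k)|^pG_k(w_k),\qquad M_k:=V\big(G_k(w_k)+T_k^{-1}|G_k'(w_k)|\big).
\]
We say that the sequence is \emph{normalised} if:
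\begin{enumerate}
\item[$(S_1)$] $T_k^p\cL w_k=VG_k'(w_k)$ and $T_k^{p-1}\|w_k\|^p\le C$;
\item[$(S_2)$] $T_k^{-1}\log G_k\to h$ and $G_k'/(T_kG_k)\to h'$ locally uniformly in $\R\setminus\{0\}$, and there are $\varepsilon_k\to0$ with $G_k(s)+|G_k'(s)|\le\exp\big(T_k(\varepsilon_k+2|s|+2|s|^q)\big)$ for all $s$;
\item[$(S_3)$] $\int\sigma_k\le C$ and $\lim_{R\to\infty}\lim_k\int_{\{|w_k|>R\}}M_k=0$.
\end{enumerate}

\begin{lemma}\label{scalingA}
Let $u_k$ be as in Theorem \ref{thmA}, let $\gamma_k\to\infty$ and $T_k:=\gamma_k^q$, and suppose that $\theta:=\lim T_k^{-1}\log(1/\lambda_k)$ is finite. Then $w_k:=u_k/\gamma_k$ and $G_k(s):=T_k\lambda_kF(\gamma_ks)$ form a normalised sequence in the Adams case, and $\sigma_k=q^p\lambda_kV|u_k|^qF(u_k)$.
\end{lemma}
\begin{proof}
We have $\theta\ge0$ because $\lambda_k$ is bounded. The identity $T^{p-1}=\gamma^p$ gives $(S_1)$, and $(S_2)$ follows from $(H_2)$ and \eqref{Fgrowth}. By $(H_2)$ we have $\sigma_k\le C\lambda_k(1+|u_kf(u_k)|)$, and $M_k\le CR^{-1}\lambda_k|u_kf(u_k)|$ where $|w_k|>R\ge1$. So $(S_3)$ follows from \eqref{Ek}.
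\end{proof}

Until the end of Section \ref{Sec_contacts} we fix a normalised sequence. Note that $\|w_k\|\to0$, and that $M_k$ and $\sigma_k$ are comparable on $\{\delta\le|w_k|\le1/\delta\}$ for each $\delta>0$. If $S_k\subset\Omega$ and $|S_k|\le C\e^{-cT_k}$, then $(S_2)$ and $(S_3)$ give
\begin{equation}\label{reduce}
\lim_{\delta\to0}\lim_k\int_{S_k\setminus\{\delta\le|w_k|\le1/\delta\}}M_k=0,\qquad\mbox{and hence}\qquad\lim_k\int_{S_k}M_k<\infty .
\end{equation}

\subsection{The profiles}
A \emph{centre} is a sequence $\xi=(x_k)_k$ in $\overline\Omega$. We define the following quantities in $[0,\infty]$:
\[
d(\xi):=\lim\frac1{T_k}\log\frac1{\dist(x_k,\partial\Omega)},\qquad
\xi\wedge\xi':=\lim\frac1{T_k}\log\frac1{|x_k-x_k'|}.
\]
By the triangle inequality, $\xi\wedge\xi''\ge\min\{\xi\wedge\xi',\xi'\wedge\xi''\}$, and $d(\xi')=d(\xi)$ whenever $\xi\wedge\xi'>d(\xi)$. For a fixed centre we write $y=x-x_k$ and
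\[
\tau:=\frac{\ell(y)}T,\qquad B(\xi,t):=\{\tau>t\}=B_{\e^{-tT}}(x_k),\qquad U:=T^{1/q}\nm w,\qquad\Gamma:=T^{1/q}\nm\tau .
\]
Since $p/q=p-1$, the field $U$ is bounded in $L^p$, and for $\eta\in C_c(\R)$
\begin{equation}\label{iso}
\int_{\R^n}\eta(\tau)|\Gamma|^p\dd x=\kappa\int\eta\dd t .
\end{equation}
Let $\psi_k(t)$ be the mean of $w_k$ over $B(\xi,t)$. For any $u\in W^{m,p}(\Omega)$, the quantity $r\partial_ru_{B_r(x_k)}$ is the mean of $y\cdot\nabla u$ over $B_r(x_k)$. By Jensen's inequality, Fubini's theorem and \eqref{hardy},
\[
\int_\R|\psi_k'|^p\dd t\le CT^{p-1}\int_{\R^n}|y|^{p-n}|\nabla w|^p\dd x\le C .
\]
Also $\psi_k(0)\to0$. Hence $\psi_k$ converges locally uniformly to a function $\psi_\xi$ with $\psi_\xi(0)=0$ and $\psi_\xi'\in L^p$. We call it the \emph{profile} at $\xi$. By H\"older's inequality, $\psi_\xi(t)=o(t^{1/q})$ as $t\to\infty$.

\begin{lemma}\label{profiles}
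Let $\psi=\psi_\xi$ and $t\ge0$.
\begin{enumerate}
\item[i)] $\psi(t)=0$ if $t\le d(\xi)$, and $\psi(t)=\psi_{\xi'}(t)$ if $t\le\xi\wedge\xi'$.
\item[ii)] $h(\psi(t))\le nt$.
\item[iii)] If $\eta\in C^\infty(\R)$ and $\eta'\in C_c^\infty(0,\infty)$, then, up to errors tending to $0$ in $L^p(\Omega)$,
\begin{equation}\label{leib}
T^{1/q}\nm\big(\eta(\tau)\big)=\eta'(\tau)\Gamma,\qquad T^{1/q}\nm\big(\eta(\tau)w\big)=\eta(\tau)U+(\eta'\psi)(\tau)\Gamma .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
i) If $0<t<d(\xi)$, then $\Omega$ and its complement each fill a fixed proportion of $B(\xi,t)$. The extension of $w|_\Omega$ by zero lies in $W^{1,n}(\R^n)$ and also satisfies \eqref{poinc}. So the mean of $|w|$ over $B(\xi,t)\cap\Omega$ tends to $0$, and \eqref{poinc} gives $\psi(t)=0$. If $t<\xi\wedge\xi'$, apply \eqref{poinc} in the double of $B(\xi,t)$, which contains $B(\xi',t)$. The endpoints follow by continuity.

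ii) Since $h(0)\le0$, we may suppose $s:=\psi(t)\ne0$. Then $t>d(\xi)$, so $B(\xi,t)\subset\Omega$. By \eqref{poinc}, $w=s+o(1)$ on half of this ball. Hence $C\ge\int\sigma_k\ge\exp\big(T(h(s)-nt+o(1))\big)$.

iii) For $j\ge1$ we have
\begin{equation}\label{Deta}
D^j\big(\eta(\tau)\big)=T^{-1}\eta'(\tau)D^j\ell(y)+O(T^{-2}|y|^{-j}),
\end{equation}
with support in a set $\{a\le\tau\le a'\}$, which meets $O(T)$ dyadic annuli. This gives the first formula. In the second one, the terms of the Leibniz expansion containing $D^jw$ with $1\le j<m$ are bounded by $CT^{1/q-1}[w]_{x_k}$. They are $O(1/T)$ in $L^p$ by \eqref{hardy}. In the term containing $w$ itself we may replace $w$ by $\psi(\tau)$. Indeed, \eqref{poinc} on each dyadic annulus and the uniform convergence of $\psi_k$ yield
\[
\frac1T\int_{\{a\le\tau\le a'\}}|w-\psi(\tau)|^p\,|y|^{-n}\dd x\to0 .\qedhere
\]
\end{proof}

\subsection{The neck identities}
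For $t>0$ define
\[
\mu_\xi(t):=\lim\frac1{T}\int_{B(\xi,t)\cap\Omega}VG'(w),\qquad\Phi_\xi(t):=\lim\int_{B(\xi,t)\cap\Omega}VG(w).
\]
Both are finite by \eqref{reduce}. The functions of $t$ under the limit signs are differences of monotone functions which are locally bounded uniformly in $k$. So the convergence also holds in $L^1_{loc}(0,\infty)$.

\begin{prop}\label{neck}
For every centre $\xi$ and almost every $t>d(\xi)$,
\begin{equation}\label{laws}
\mu_\xi(t)=\kappa|\psi_\xi'(t)|^{p-2}\psi'_\xi(t),\qquad nq\,\Phi_\xi(t)=\kappa|\psi_\xi'(t)|^p .
\end{equation}
If $(H_3)$ holds and $x_k\in\partial\Omega$ for all $k$, then $\Phi_\xi\equiv0$.
\end{prop}
\begin{proof}
We omit the index $\xi$. By $(S_1)$,
\begin{equation}\label{weak}
\int A(U)\cdot T^{1/q}\nm\varphi=\frac1T\int VG'(w)\varphi\qquad\mbox{for all }\varphi\in X .
\end{equation}

\emph{Step 1: weak limits.} Let $\eta\in C_c^\infty(d(\xi),\infty)$. Test \eqref{weak} with $\int_0^\tau\eta$, and test \eqref{fund}, translated to $x_k$, with $\eta(\tau)w$. By \eqref{leib} and \eqref{iso},
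\begin{equation}\label{proj}
\lim\int\eta(\tau)A(U)\cdot\Gamma=\int\eta\mu\dd t,\qquad\lim\int\eta(\tau)A(\Gamma)\cdot U=\kappa\int\eta\psi'\dd t .
\end{equation}
By density these identities hold for all $\eta\in C_c(d(\xi),\infty)$. Define Radon measures $e$ and $\nu$ on $(0,\infty)$ by
\[
\int\eta\dd e=\lim\int\eta(\tau)|U|^p,\qquad\int\eta\dd\nu=\lim\int\eta(\tau)M_k .
\]
Almost every $t_0>d(\xi)$ is a Lebesgue point of $\psi'$, $\mu$, $\Phi$ and of the densities of $e$ and $\nu$, at which the singular parts of these measures have density zero. Fix such a point. Put $s:=\psi(t_0)$ and $b:=\psi'(t_0)$, and let $e_0,\nu_0$ be the two densities at $t_0$.

Take $\eta_0\in C_c^\infty(-2,2)$ with $0\le\eta_0\le1$ and $\eta_0=1$ on $[-1,1]$. For small $r>0$ set
\[
\eta_r(t):=\eta_0\Big(\frac{t-t_0}r\Big),\qquad N_r:=\Omega\cap\{|\tau-t_0|<r\}.
\]
Below, the limit in $k$ is always taken before $r\to0$.

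\emph{Step 2: $e_0=b\mu(t_0)$.} Let $z:=T^{1/q}\eta_r(\tau)(w-s)\in W^{m,p}_0(\Omega)$. By \eqref{CZ} and \eqref{leib},
\[
\lim\|z\|^p\le C\int\eta_r^p\dd e+C\int|\eta_r'|^p|\psi-s|^p\dd t=O(r).
\]
Fix $\delta>0$. On $N_r\cap\{|w-s|>\delta\}$ we have $|z|^q=T|w-s|^q\ge\delta^qT$. By $(S_2)$, on this set
\[
M_k|w-s|\le\e^{-T}\exp(C_\delta|z|^q),
\]
with $C_\delta$ independent of $r$. For small $r$, \eqref{trud} shows that the integral of the right-hand side tends to $0$. Now test \eqref{weak} with $\eta_r(\tau)(w-s)$, and use this observation with $2r$ in place of $r$. By \eqref{leib} and \eqref{proj}, for all small $r$,
\[
\Big|\int\eta_r\dd e+\int\eta_r'(\psi-s)\mu\dd t\Big|\le\delta\int\eta_r\dd\nu .
\]
Divide by $\int\eta_r$ and let $r\to0$. Since $\int\eta_r'(t)(t-t_0)\dd t=-\int\eta_r$, we get $|e_0-b\mu(t_0)|\le\delta\nu_0$. The claim follows because $\delta$ is arbitrary.

\emph{Step 3: strong approximation.} By \eqref{iso}, \eqref{proj} and Step 2,
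\begin{multline*}
\lim\int\eta_r(\tau)\big(A(U)-A(b\Gamma)\big)\cdot(U-b\Gamma)\\
=\int\eta_r\dd e-b\int\eta_r\mu\dd t-\kappa|b|^{p-2}b\int\eta_r(\psi'-b)\dd t=o(r).
\end{multline*}
Therefore \eqref{mono} gives
\begin{equation}\label{strong}
\lim\int_{N_r}|U-b\Gamma|^p=o(r).
\end{equation}
Inserting this into the first identity in \eqref{proj}, with $\eta=\eta_r$, we obtain $\mu(t_0)=\kappa|b|^{p-2}b$.

Next let $\tilde z:=T^{1/q}\eta_r(\tau)\big(w-s-b(\tau-t_0)\big)$. By \eqref{leib},
\[
\nm\tilde z=\eta_r(\tau)(U-b\Gamma)+\eta_r'(\tau)\big(\psi(\tau)-s-b(\tau-t_0)\big)\Gamma+o(1).
\]
So $\lim\|\tilde z\|^p=o(r)$, by \eqref{CZ}, \eqref{strong} and the differentiability of $\psi$ at $t_0$. Hardy's inequality \eqref{hardy} now controls all the intermediate derivatives:
\begin{equation}\label{strong2}
\lim T^{p-1}\int_{N_r}[w-b\tau]_{x_k}^p=o(r).
\end{equation}

\emph{Step 4: the Pohozaev identity.} Apply Lemma \ref{poho} with $Y=\chi(\tau)y$, where $\chi(t):=\int_0^t\eta_r$. We have $\dv Y=n\chi(\tau)-T^{-1}\eta_r(\tau)$ and, by \eqref{Deta},
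\[
\mathcal C_Yw=m\chi(\tau)\nm w+T^{-1}\eta_r(\tau)\mathcal Dw+O\big(T^{-2}[w]_{x_k}\big).
\]
Here $\mathcal Dw:=\nm\big(\ell(y)\,y\cdot\nabla w\big)-\ell(y)\nm(y\cdot\nabla w)$. This linear operator satisfies $|\mathcal Dw|\le C[w]_{x_k}$. Since $y\cdot\nabla\ell=-1$, it also satisfies $T^{1/q}\mathcal D\tau=-\Gamma$. The terms with $\chi|\nm w|^p$ cancel because $m=n/p$, and we are left with
\[
\int\eta_r(\tau)\Big(A(U)\cdot T^{1/q}\mathcal Dw+\frac1p|U|^p\Big)+O(1/T)=-\int G(w)\dv(VY).
\]
The right-hand side tends to $-n\int\eta_r\Phi\dd t$, because $|y|\le\e^{-cT}$ on the support of $Y$. By \eqref{strong} and \eqref{strong2}, the left-hand side tends to $(\frac1p-1)\kappa|b|^p\int\eta_r+o(r)$. Letting $r\to0$ proves the second identity in \eqref{laws}.

\emph{Step 5: the boundary.} Assume $(H_3)$ and $x_k\in\partial\Omega$, so that $\psi\equiv0$. Now $\eta_r(\tau)w\in X$, and \eqref{CZ} holds on $X$. Step 2 with $s=b=0$ does not need \eqref{proj}, and gives $e_0=0$ for almost every $t_0>0$. This is \eqref{strong} with $b=0$, and \eqref{strong2} follows as before.

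After a rotation, $\partial\Omega$ is given near $x_k$ by $y_n=g(y')$, with $g(0)=0$ and $\nabla g(0)=0$. Let $Z:=(0,\,y'\cdot\nabla g-g)$. Then $y+Z$ is tangent to $\partial\Omega$, and $|D^jZ|\le C|y|^{2-j}$ for $0\le j\le m$. Repeat Step 4 with $Y=\chi(\tau)(y+Z)$. The new terms are bounded by
\[
C\int_{\Omega\cap\{\tau>t_0-2r\}}|y|\big(T^p[w]_{x_k}^p+G(w)\big)\le CT\e^{-cT}\to0 .
\]
Thus $\Phi(t_0)=0$, and $\Phi\equiv0$ by monotonicity.
\end{proof}

\section{The blow-up argument: Proof of Theorems \ref{thmA} and \ref{thmL}}\label{Sec_blowup}

\subsection{The contact set}\label{Sec_contacts}
A \emph{contact} is a pair $(\xi,t)$ with $t>0$ and $h(\psi_\xi(t))=nt$. We call $t$ its depth. At a contact $\psi_\xi(t)\ne0$, so $t>d(\xi)$. We first show that mass can only be found at contacts.

\begin{lemma}\label{local}
Let $S_k\subset\Omega$ be measurable sets, and assume one of the following:
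\begin{enumerate}
\item[a)] $w_k(S_k)$ lies in a fixed compact subset of $\R\setminus\{0\}$, and $\lim T_k^{-1}\log\int_{S_k}M_k\ge0$;
\item[b)] $|S_k|\le C\e^{-cT_k}$ and $\lim\int_{S_k}M_k>0$.
\end{enumerate}
Then there is a contact $(\xi,t)$ such that $x_k\in S_k$ for large $k$, $\psi_\xi(t)=\lim w_k(x_k)$, and $nt\ge\lim T_k^{-1}\log(1/|S_k|)$.
\end{lemma}
\begin{proof}
By \eqref{reduce}, case b) reduces to case a) for a subset of $S_k$. In case a), divide a bounded interval containing $w_k(S_k)$ into $\lceil T_k\rceil$ equal parts. Let $S_k'\subset S_k$ be the preimage on which the integral of $M_k$ is largest. Then $w_k\to s\ne0$ uniformly on $S'_k$, and by $(S_2)$
\[
\e^{-o(T)}\le\int_{S_k'}M_k\le|S_k'|\,\e^{T(h(s)+o(1))} .
\]
So $t:=\lim(nT_k)^{-1}\log(1/|S_k'|)$ satisfies $0\le nt\le h(s)$. Lemma \ref{point} provides $x_k\in S_k'$ with $\psi_\xi(t)=s$. In particular $t>0$, and $h(s)=nt$ by Lemma \ref{profiles}(ii).
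\end{proof}

\begin{prop}\label{structure}
There are finitely many contacts $(\xi_i,t_i)$, $1\le i\le I$, where $I=0$ only if no contact exists, with the following properties. Put $s_i:=\psi_{\xi_i}(t_i)$ and $d_i:=d(\xi_i)$. Then $\xi_i\wedge\xi_j\le d_i$ for $j\ne i$,
\begin{equation}\label{line}
\psi_{\xi_i}(t)=P_i(t):=s_i+b_i(t-t_i)\quad\mbox{on }[d_i,t_i],\qquad\mbox{where } b_i:=\frac{nq}{h'(s_i)},
\end{equation}
and
\begin{equation}\label{mass}
\lim\int\chi(w_k)\sigma_k=\Lambda_1\sum_{i=1}^I\chi(s_i)\qquad\mbox{for all }\chi\in C_c(\R\setminus\{0\}).
\end{equation}
\end{prop}
\begin{proof}
Write $(\xi,t)\preceq(\xi',t')$ if $t\le\min\{t',\xi\wedge\xi'\}$. This relation is transitive. Two contacts are either comparable or \emph{separated}, meaning that $\xi\wedge\xi'<\min\{t,t'\}$. Separation persists when one of the two is replaced by a larger contact.

\emph{Step 1: finitely many maximal contacts.} Let $(\xi,t)$ be a contact and $s=\psi_\xi(t)$. For $t'<t$ we have $h(s)-h(\psi_\xi(t'))\ge n(t-t')$. So there are points $t'\uparrow t$ at which \eqref{laws} holds and $|\psi_\xi'(t')|\ge n/|h'(s)|-o(1)$. Since $\Phi_\xi$ is nonincreasing,
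\begin{equation}\label{lower}
|h'(s)|^p\,\Phi_\xi(t')\ge\Lambda/q\qquad\mbox{for all }t'\in(0,t).
\end{equation}
By \eqref{reduce} and $(S_2)$, for each $\varepsilon>0$ the part of $B(\xi,t')$ where $h(w)<nt'-\varepsilon$ does not contribute to $\Phi_\xi(t')$. On the remaining part, $|h'(w)|\ge|h'(s)|-o(1)$ as $t'\uparrow t$ and $\varepsilon\to0$. Hence $\lim\int_{B(\xi,t')\cap\Omega}\sigma_k\ge\Lambda/q$ for all $t'<t$. For separated contacts these balls can be chosen disjoint. By $(S_3)$, there is a finite family of pairwise separated contacts of maximal cardinality $I$.

The contacts above a given member of this family are pairwise comparable, since otherwise the family could be enlarged. Let $\bar t\le\infty$ be the supremum of their depths, and choose among them $(\xi^j,t^j)$ with $t^j$ nondecreasing and $t^j\to\bar t$. Take decreasing sets $K_j\subset[j,\infty)$ in the ultrafilter such that
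\[
|x^j_k-x^{j'}_k|\le\exp\big(-T_k(t^{j'}-1/j)\big)\qquad\mbox{for }j'\le j\mbox{ and }k\in K_j .
\]
Define a centre $\xi$ by $x_k:=x^j_k$ for $k\in K_j\setminus K_{j+1}$. Then $\xi\wedge\xi^j\ge t^j$, so every $(\xi,t^j)$ is a contact. As $\psi_\xi(t)=o(t^{1/q})$, it follows that $\bar t<\infty$ and that $(\xi,\bar t)$ is a contact. We replace the given member by this one.

In this way we obtain pairwise separated maximal contacts $(\xi_i,t_i)$. Every contact $(\xi,t)$ is comparable with one of them, and therefore
\begin{equation}\label{tree}
t\le\min\{t_j,\xi\wedge\xi_j\}\qquad\mbox{for some }j .
\end{equation}
Write $\psi_i,\mu_i,\Phi_i$ for the functions attached to $\xi_i$. Let $Z_i\subset(d_i,t_i]$ be the set of $t$ for which $(\xi_i,t)$ is a contact. It is closed in $(0,\infty)$, and in \eqref{tree} we have $t\in Z_j$. We shall use Lemma \ref{local}(b) in the following form.
\begin{enumerate}
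\item[$(*)$] If $t'>d_i$, $S_k\subset B(\xi_i,t')$ and $\lim\int_{S_k}M_k>0$, then there are an index $j$ with $\xi_i\wedge\xi_j\ge t'$, a depth $t\in Z_j$ with $t\ge t'$, and points $x_k\in S_k$ such that $\xi\wedge\xi_j\ge t$ and $w_k(x_k)\to\psi_j(t)$.
\end{enumerate}

\emph{Step 2: the slope at a maximal contact.} If $t'<t_i$ is close to $t_i$, then $j=i$ in $(*)$. By the continuity of $\psi_i$, for each $\varepsilon>0$ and all $t'$ close enough to $t_i$,
\begin{equation}\label{conc}
\lim\int_{B(\xi_i,t')\cap\{|w-s_i|>\varepsilon\}}M_k=0 .
\end{equation}
By $(S_2)$ and \eqref{lower}, $\mu_i(t')/\Phi_i(t')\to h'(s_i)$ as $t'\uparrow t_i$. By \eqref{laws}, $\psi_i'=nq\,\Phi_i/\mu_i$ almost everywhere in $(d_i,t_i)$. So $\psi_i'\to b_i$ and $(h\circ\psi_i)'\to nq>n$ as $t'\uparrow t_i$. In particular, $t_i$ is an isolated point of $Z_i$.

\emph{Step 3: linear segments.} Call $t\in(d_i,t_i)$ \emph{exceptional} for $i$ if $t\in Z_i$, or if $t=\xi_i\wedge\xi_j$ for some $j\ne i$. Suppose that $d_i\le a<t_i$ and that $(a,t_i)$ contains no exceptional depth for $i$. Then $(*)$ shows that the integral of $M_k$ over $B(\xi_i,t')\setminus B(\xi_i,t'')$ tends to $0$ whenever $a<t'<t''<t_i$. Thus $\mu_i$ and $\Phi_i$ are constant on $(a,t_i)$. By Step 2 and \eqref{laws},
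\begin{equation}\label{segment}
\psi_i=P_i,\qquad\mu_i=\kappa|b_i|^{p-2}b_i,\qquad nq\,\Phi_i=\kappa|b_i|^p\qquad\mbox{on }(a,t_i).
\end{equation}
In the Liouville case $b_i=nq$. In the Adams case $|s_i|^q=nt_i+\theta$, whence
\begin{equation}\label{lineA}
P_i(t)=b_i\Big(t+\frac\theta n\Big)=s_i\,\frac{nt+\theta}{nt_i+\theta}.
\end{equation}
In both cases we deduce two facts. First, $h(P_i(t))<nt$ for $0<t<t_i$. Second, if $P_i(t)=P_j(t)$ for some $t>0$, then $b_i=b_j$.

\emph{Step 4: there are no exceptional depths.} Suppose the contrary. By Step 2 there is a largest depth $t_*$ which is exceptional for some index, say $i$. Let $J:=\{j:\xi_i\wedge\xi_j\ge t_*\}$, so that $i\in J$. For $j\in J$ we have $d_j=d_i<t_*<t_j$, and \eqref{segment} holds for $j$ with $a=t_*$. Also $\xi_j\wedge\xi_{j'}=t_*$ for distinct $j,j'\in J$, by the maximality of $t_*$. By the first fact above, $t_*\notin Z_j$ for $j\in J$. So $t_*$ is exceptional of the second kind, and $|J|\ge2$. By the second fact and Lemma \ref{profiles}(i), the slopes $b_j$, $j\in J$, have a common value $b\ne0$.

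Take $t'\in(d_i,t_*)$ so close to $t_*$ that $Z_j\cap[t',\infty)=\{t_j\}$ for $j\in J$, and $\xi_i\wedge\xi_j<t'$ for $j\notin J$. Take $t''$ with $t_*<t''<\min_{j\in J}t_j$. The balls $B(\xi_j,t'')$, $j\in J$, are disjoint and lie in $B(\xi_i,t')$. By $(*)$, the integral of $M_k$ over the rest of $B(\xi_i,t')$ tends to $0$. Hence
\[
\mu_i(t')=|J|\,\kappa|b|^{p-2}b,\qquad nq\,\Phi_i(t')=|J|\,\kappa|b|^p .
\]
Choose $t'$ at which \eqref{laws} holds. The quotient of the two identities gives $\psi_i'(t')=b$, and then either of them gives $|J|=1$. This is a contradiction. So $Z_i=\{t_i\}$ and $\xi_i\wedge\xi_j\le d_i$ for $j\neq i$, and \eqref{segment} holds with $a=d_i$. This proves \eqref{line}.

\emph{Step 5: the mass.} Take $t_i'<t_i$ close to $t_i$. By Lemma \ref{local}(a), \eqref{tree} and Step 4, the complement of the disjoint balls $B(\xi_i,t_i')$ does not contribute to the limit in \eqref{mass}. By \eqref{conc} and \eqref{segment}, as $t_i'\uparrow t_i$ the contribution of the $i$-th ball tends to
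\[
\chi(s_i)\,|h'(s_i)|^p\,\frac{\kappa|b_i|^p}{nq}=\kappa(nq)^{p-1}\chi(s_i).\qedhere
\]
\end{proof}

\subsection{The Adams case: Proof of Theorem \ref{thmA}}
\emph{Step 1: the weak limit.} Pass to a subsequence along which $u_k\to u_0$ weakly in $X$, strongly in $W^{m-1,p}(\Omega)$ and almost everywhere, and along which $|\nm u_k|^p\dd x$ converges weakly to a measure. Fix a small $\varepsilon_0>0$. Only finitely many points are atoms of mass at least $\varepsilon_0$. Around any other point of $\Omega$ there is a cut-off function $\zeta$, equal to $1$ near the point, with $\lim\|\zeta(u_k-u_0)\|^p\le C\varepsilon_0$. By \eqref{trud} and \eqref{Fgrowth}, $f(u_k)$ is bounded in $L^2$ near that point.

Test the equation with $\tilde\zeta(u_k-u_0)$, where $\tilde\zeta\ge0$ is supported in this neighbourhood. By \eqref{mono}, $\nm u_k\to\nm u_0$ in $L^p$ near the point. So $\nm u_k\to\nm u_0$ in measure in $\Omega$, and $A(\nm u_k)\rightharpoonup A(\nm u_0)$ in $L^q(\Omega)$. For $\varphi\in X$ and $\varepsilon>0$,
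\[
|f(u_k)\varphi|\le\varepsilon|u_kf(u_k)|+|\varphi|\max_{|t|\le|\varphi|/\varepsilon}|f(t)| ,
\]
and the last term is integrable. By \eqref{Ek} and Vitali's theorem, $u_0$ solves the limit equation. In particular $E(u_0)=\lambda_0\int Vu_0f(u_0)$.

\emph{Step 2: one scale.} We call a sequence $\gamma_k\to\infty$ a \emph{scale}. It is \emph{charged} if the number $\theta$ in Lemma \ref{scalingA} is finite and the resulting normalised sequence has a contact. In that case let $I(\gamma)\ge1$ be the integer given by Proposition \ref{structure}. On the set $\{|u_k|\ge\gamma_k/R\}$, the density of $\cE_k$ is $(q^{1-p}+o(1))\sigma_k$ by $(H_2)$. So \eqref{mass} gives
\begin{equation}\label{band}
\lim\cE_k\big(\{\gamma_k/R\le|u_k|\le R\gamma_k\}\big)=I(\gamma)\Lambda\qquad\mbox{for all large }R .
\end{equation}
Furthermore, a scale is charged as soon as, for large $k$, the number $\gamma=\gamma_k$ satisfies
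\begin{equation}\label{active}
\cE_k\big(\{\gamma\le|u_k|\le2\gamma\}\big)\ge1/\gamma .
\end{equation}
Indeed, the left-hand side is at most $\lambda_k\e^{CT_k}$, so $\theta<\infty$, and Lemma \ref{local}(a) provides a contact.

\emph{Step 3: all scales.} Call two scales equivalent if their ratio has a finite positive limit. By \eqref{band} and \eqref{Ek}, there is a finite maximal family $\gamma^1,\dots,\gamma^N$ of pairwise inequivalent charged scales, possibly empty. Set $\gamma^0_k:=1$.

We claim that there is $R$ such that, for large $k$, every $\gamma\ge1$ satisfying \eqref{active} lies in one of the intervals $[\gamma_k^a/R,R\gamma_k^a]$, $0\le a\le N$. Otherwise we could choose $\gamma_k\geq1$ satisfying \eqref{active} with $\min_a|\log(\gamma_k/\gamma^a_k)|\to\infty$. This would be a charged scale inequivalent to all the others, contradicting maximality.

Applying the claim to $\gamma=2^jL$, $j\ge0$, with $L>R$, we find
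\[
\cE_k\Big(\{|u_k|\ge L\}\setminus\bigcup_{a=1}^N\{\gamma_k^a/R\le|u_k|\le2R\gamma_k^a\}\Big)\le\frac2L .
\]
Together with \eqref{band}, this gives $\lim_{L\to\infty}\lim_k\cE_k(\{|u_k|\ge L\})=I\Lambda$, where $I:=\sum_{a\geq1}I(\gamma^a)$. Now $E(u_k)=\lambda_k\int Vu_kf(u_k)$, and dominated convergence applies on $\{|u_k|<L\}$. In view of Step 1, this proves \eqref{quant}.

\emph{Step 4: the decomposition.} Consider a contact $(\xi_i,t_i)$ given by Proposition \ref{structure} at one of the scales $\gamma^a$. Since $\psi_{\xi_i}(d_i)=0$, \eqref{lineA} gives $d_i=\theta=0$. Hence $\xi_i\wedge\xi_j=0$ for the other contacts of the same scale, and
\[
\psi_{\xi_i}(t)=b_it\quad\mbox{on }[0,t_i],\qquad b_i=\varsigma_i\,n^{1/q}t_i^{-1/p},\qquad\varsigma_i:=\operatorname{sign}s_i .
\]
Number the contacts of all the scales from $1$ to $I$. Write $\xi_i=(x^i_k)_k$ and $r^i_k:=\e^{-t_iT_k}$, where $T_k$ belongs to the corresponding scale. Then ii) and iii) hold, and $\Theta^i_k=b_i\Gamma\,\mathbf 1_{\{0<\tau<t_i\}}$. Approximating $\mathbf 1_{(0,t_i)}$ in \eqref{iso} and in the second identity of \eqref{proj}, we get
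\begin{equation}\label{pair}
\int|\Theta^i_k|^p\to\Lambda,\qquad\int A(\Theta_k^i)\cdot\nm u_k\to\kappa|b_i|^pt_i=\Lambda .
\end{equation}

Set $\Theta^0_k:=\nm u_0$. We check that $\min\{|\Theta^i_k|,|\Theta^j_k|\}\to0$ in $L^p$ for $i\ne j$. For $i\ge1$, the integral of $|\Theta^i_k|^p$ outside the ball $D_i$ of centre $x^i_k$ and radius $(r^i_k)^\varepsilon$ is at most $\varepsilon\Lambda$. If $i$ and $j$ belong to the same scale, then $D_i\cap D_j=\emptyset$ for large $k$. If $j=0$, then $\int_{D_i\cap\Omega}|\Theta^j_k|^p\to0$. The same holds if $j$ belongs to a smaller scale, because $|\Theta_k^j|^p\le C(r^j_k)^{-n}$.

Partition $\Omega$ according to which $|\Theta^i_k|$ is largest, and let $\Theta_k$ equal that field on each part. Then $\Theta_k-\sum_{i=0}^I\Theta^i_k\to0$ in $L^p$. By \eqref{pair}, weak convergence and \eqref{quant}, the three quantities
\[
\int|\Theta_k|^p,\qquad\int A(\Theta_k)\cdot\nm u_k,\qquad\int|\nm u_k|^p
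\]
have the same limit $E(u_0)+I\Lambda$. By H\"older's inequality, so does $\int|\frac12(\Theta_k+\nm u_k)|^p$. The uniform convexity of $L^p$ gives $\nm u_k-\Theta_k\to0$, which proves i).\qed

\subsection{The Liouville case: Proof of Theorem \ref{thmL}}
Let $T_k:=E(u_k)$. By Jensen's inequality, and by Young's inequality together with \eqref{trud},
\begin{equation}\label{jensen}
\int V\e^{u_k}\ge c\exp\big(-CT_k^{1/p}\big),\qquad\int\e^{au_k}\le C\exp(C_aT_k)\quad\mbox{for all }a>0 .
\end{equation}
If $T_k$ is bounded, we conclude by \eqref{CZ} and Lemma \ref{bounded}. So suppose that $T_k\to\infty$ along a subsequence. We show that $\rho_0=I\Lambda_1$ with $I\ge1$.

Test \eqref{eqL} with $u_k$ and use Jensen's inequality again:
\[
\frac{T_k}{\rho_k}\le\log\int V\e^{2u_k}-\log\int V\e^{u_k}\le CT_k .
\]
Thus $\rho_0>0$. Put $\lambda_k:=\rho_k/\int V\e^{u_k}$. By \eqref{jensen}, $\theta:=\lim T_k^{-1}\log(1/\lambda_k)$ lies in $[0,\infty)$. The functions $w_k:=u_k/T_k$ and $G_k(s):=\lambda_k\e^{T_ks}$ satisfy $(S_1)$ and $(S_2)$ in the Liouville case. Moreover $M_k=2\sigma_k$,
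\[
\int\sigma_k=\rho_k\qquad\mbox{and}\qquad\int w_k\sigma_k=1 .
\]
Where $w_k>R$ we have $|u_k|^q/\|u_k\|^q\ge cR^{q-1}u_k$. So for a large fixed $R$, \eqref{trud} gives $\int_{\{w_k>R\}}\e^{3u_k}\le C$, and therefore
\[
\int_{\{|w_k|>R\}}(1+|w_k|)\sigma_k\le C\lambda_k\e^{-T_k}\to0 .
\]
Hence $(S_3)$ holds and Proposition \ref{structure} applies. From \eqref{mass} we get $1=\Lambda_1\sum_is_i$, so $I\ge1$.

Suppose that $d_1>0$, and let $\xi'$ consist of boundary points nearest to those of $\xi_1$. For $0<t<d_1<t'<t_1$ we have $B(\xi_1,t')\subset B(\xi',t)$. So $\Phi_{\xi'}(t)\ge\Phi_{\xi_1}(t')>0$, which contradicts Proposition \ref{neck}. Hence $d_1=0$, and \eqref{line} yields
\[
0=s_1-nqt_1=\theta-n(q-1)t_1 .
\]
In particular $\theta>0$, so $\sigma_k\to0$ uniformly on $\{|w_k|\le\theta/2\}$. Now \eqref{mass} gives $\rho_0=I\Lambda_1$.\qed

\section{Existence: Proof of Theorem \ref{thmE}}\label{Sec_Existence}
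We use the barycentre scheme of Djadli and Malchiodi \cite{DM}, applied to $m=1$ in \cite{EM}, and Struwe's monotonicity argument \cite{Str88}. In this section functions are extended by zero, which preserves \eqref{hardy}. Fix $N\Lambda_1<\rho_1<\rho<\rho_2<(N+1)\Lambda_1$. For $\alpha\in[1/\rho_2,1/\rho_1]$ set
\[
J_\alpha(u):=\frac\alpha pE(u)-\log\int V\e^u,\qquad\pi(u):=\frac{V\e^u}{\int V\e^u}\dd x .
\]
Critical points of $J_\alpha$ solve \eqref{eqL} with parameter $1/\alpha$. By \eqref{adams} and Young's inequality,
\begin{equation}\label{onofri}
\log\int\e^u\le\frac{E(u)}{p\Lambda_1}+C\qquad\mbox{on }W^{m,p}_0(\Omega).
\end{equation}

\emph{Step 1: if $J_{1/\rho_2}(u_k)\to-\infty$, then every weak limit of $\pi(u_k)$ lies in $\cB_N$.} This is an improvement of \eqref{onofri} in the spirit of \cite{CL}. Suppose that the support of a limit contains distinct points $y_0,\dots,y_N$. We have $E_k:=E(u_k)\to\infty$, and we may assume that $E_k^{-1/p}u_k\rightharpoonup v$. For small $r$, take standard cut-off functions $\zeta_i$ supported in the disjoint balls $B_r(y_i)$ and equal to $1$ on $B_{r/2}(y_i)$. Let $c_i:=v_{B_r(y_i)}$ if $y_i\in\Omega$, and $c_i:=0$ otherwise. Then $z^i_k:=\zeta_i(u_k-c_iE_k^{1/p})\in W^{m,p}_0(\Omega)$. By Rellich's theorem and Poincar\'e's inequality,
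\[
\limsup_kE_k^{-1/p}\|\nm z_k^i-\zeta_i\nm u_k\|_{L^p}\le C\|[v]_{y_i}\|_{L^p(B_r(y_i))},
\]
and the right-hand side tends to $0$ with $r$. Given $\varepsilon>0$, we can thus arrange that $\sum_iE(z^i_k)\le(1+\varepsilon)E_k$ for large $k$. Also $\log\int V\e^{u_k}\le\log\int\e^{z_k^i}+O(E_k^{1/p})$ for each $i$. Summing over $i$ and using \eqref{onofri},
\[
(N+1)\log\int V\e^{u_k}\le\frac{1+\varepsilon+o(1)}{p\Lambda_1}E_k .
\]
For small $\varepsilon$ this contradicts $J_{1/\rho_2}(u_k)\to-\infty$.

\emph{Step 2: test functions.} Let $\mathcal R$ be a deformation retraction of $\overline\Omega$ onto a compact subset of $\Omega$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near this subset. For $\omega=\sum a_i\delta_{y_i}\in\cB_N$, put $x_i:=\mathcal R(y_i)$ and
\[
\varphi_\omega:=\zeta\,\log\sum_ia_i\big(\varepsilon^2+|x-x_i|^2\big)^{-nq/2}.
\]
This depends continuously on $\omega$. The following estimates are uniform in $\omega$ as $\varepsilon\to0$. We have $\log\int V\e^{\varphi_\omega}=\frac{nq}p\log\frac1\varepsilon+O(1)$. The measure $\pi(\varphi_\omega)$ tends to $\sum a_iV(x_i)\delta_{x_i}/\sum a_iV(x_i)$, and this defines a map of $\cB_N$ homotopic to the identity. We claim that
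\begin{equation}\label{test}
E(\varphi_\omega)\le\big(N\kappa(nq)^p+o(1)\big)\log\frac1\varepsilon .
\end{equation}

Consider the points $x$ whose nearest pole is $x_i$, and write $r=|x-x_i|$. At these points $|\nm\varphi_\omega|\le C(\varepsilon+r)^{-m}$. Fix a large $K$. Call $r\in(K\varepsilon,1/K)$ \emph{good} if no distance $|x_j-x_i|$ lies in $[r/K,Kr]$, and if one of the two numbers
\[
r^{-nq}\sum_{|x_j-x_i|<r}a_j,\qquad\sum_{|x_j-x_i|>r}a_j|x_j-x_i|^{-nq}
\]
exceeds $K$ times the other. The remaining radii in $(\varepsilon,1)$ have measure at most $C\log K$ with respect to $\dd r/r$. For a good $r$, rescale the annulus $\{r/2<|x-x_i|<2r\}$ to unit size. There, up to an additive constant, $\varphi_\omega$ is $C^m$-close to either $nq\,\ell$ or $0$, with an error tending to $0$ as $K\to\infty$. Integrating in $r$, summing over $i$ and finally letting $K\to\infty$ proves \eqref{test}. Consequently
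\[
\rho_1J_{1/\rho_1}(\varphi_\omega)\le\frac{nq}p\big(N\Lambda_1-\rho_1+o(1)\big)\log\frac1\varepsilon\to-\infty .
\]

\emph{Step 3: the min-max.} Identify $\overline\Omega$ with a finite polyhedron. The moments of degree at most $2N$ then embed $\cB_N$ as a compact semialgebraic set. So $\cB_N$ is triangulable, and is therefore a retract of one of its neighbourhoods in the space of probability measures. Composing the retraction with $\pi$, Step 1 gives $L>0$ and a continuous map $\Psi:\{J_{1/\rho_2}\le-L\}\to\cB_N$. By Step 2, we can fix $\varepsilon$ so that $J_{1/\rho_1}(\varphi_\omega)\le-2L$ for all $\omega$, and so that $\omega\mapsto\Psi(\varphi_\omega)$ is homotopic to the identity. Let
\[
c(\alpha):=\inf_g\,\max\,(J_\alpha\circ g),
\]
where $g$ runs over the continuous extensions of $\omega\mapsto\varphi_\omega$ to the cone over $\cB_N$. Then $c$ is nondecreasing, and $c\ge-L$ because $\cB_N$ is not contractible.

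Suppose that $c$ is differentiable at $\alpha$, and let $\alpha_k\downarrow\alpha$. Choose $g_k$ such that $\max(J_{\alpha_k}\circ g_k)\le c(\alpha_k)+\alpha_k-\alpha$. At the points $u$ of the image of $g_k$ where $J_\alpha(u)\ge c(\alpha)-(\alpha_k-\alpha)$, we have $E(u)/p\le c'(\alpha)+3$ for large $k$. Hence $J_\alpha$ has a bounded Palais--Smale sequence at level $c(\alpha)$. Otherwise a pseudo-gradient deformation in a large ball, which fixes $\{J_\alpha\le-2L\}$, would push $g_k$ below $c(\alpha)$. Such a sequence has a strongly convergent subsequence, by \eqref{mono} and the compactness of $u\mapsto\e^u$ from $X$ to $L^2(\Omega)$.

So \eqref{eqL} is solvable for almost every parameter in $(\rho_1,\rho_2)$. Take such parameters converging to $\rho$. The corresponding solutions are bounded by Theorem \ref{thmL}, and the same compactness gives a solution for $\rho$.\qed

\section{Open problems}
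The logarithmic scale determines the energy of a bubble but not its shape. The following questions are not answered here.
\begin{enumerate}
\item In the range \eqref{range}, which entire solutions of $\cL u=\e^u$ arise as pointwise blow-up limits? Are they unique up to translations and dilations?
\item For positive solutions of \eqref{model} in a smooth domain, are the limits of the points $x^i_k$ distinct and interior, as they are in the plane by \cite{DT}?
\item Does \eqref{quant} hold in arbitrary bounded open sets with Dirichlet conditions? Lemma \ref{profiles}(i) requires the complement of $\Omega$ to be thick.
\end{enumerate}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{point}]
Summing Poincar\'e's inequality over the balls $B_{2^{-j}r}(x)$ gives the classical estimate $|u(x)-u_{B_r(x)}|\le Cr\,\mathcal M|\nabla u|(x)$ at Lebesgue points, where $\mathcal M$ is the maximal operator. Since $\|\mathcal M|\nabla u|\|_{L^n}\le C\|u\|$ and $|S|=r^n$, some Lebesgue point $x\in S$ satisfies $\mathcal M|\nabla u|(x)\le C\|u\|/r$.
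\end{proof}

\begin{proof}[Proof of Lemma \ref{poho}]
The function $H:=VG'(u)$ lies in every $L^s(\Omega)$ with $s<\infty$. By convexity, $u$ minimises $v\mapsto\frac1pE(v)-\int Hv$ on $X$. Let $\phi_\varepsilon$ be the flow of $Y$. Under either assumption on $Y$, we have $u_\varepsilon:=u\circ\phi_\varepsilon\in X$. By the chain rule,
\[
(\nm u_\varepsilon)\circ\phi_{-\varepsilon}=\nm u+\varepsilon\,\mathcal C_Yu+O\Big(\varepsilon^2\sum_{j=1}^m|D^ju|\Big).
\]
After a change of variables, the derivative of $\frac1pE(u_\varepsilon)$ at $\varepsilon=0$ is therefore the left-hand side of the identity. Since $u\in W^{1,n}(\Omega)$, the derivative of $\int Hu_\varepsilon$ is $\int H\,Y\cdot\nabla u=\int VY\cdot\nabla G(u)$. The two derivatives coincide by minimality. Finally $G(u)\in W^{1,1}(\Omega)$ and $Y$ is tangent to $\partial\Omega$, so we may integrate by parts.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounded}]
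In the Navier case, $-\Delta$ maps $X$ onto $L^p(\Omega)$. So $v:=A(-\Delta u)$ is the solution of $-\Delta v=H$ with zero boundary values. Hence $v$ is bounded, and so is $u$.

In the Dirichlet case we use Widman's hole-filling argument \cite{Widman}. Extend $u$ by zero, fix $y\in\R^n$, and put
\[
\mathcal H(r):=\int_{B_r(y)}[u]_y^p,\qquad D:=\mathcal H(Rr)-\mathcal H(r),
\]
where $R>2$ is a large constant and $Rr\le1$. If $B_{2r}(y)\subset\Omega$, let $a$ be the mean of $u$ over the annulus $B_{Rr}(y)\setminus B_r(y)$. Otherwise let $a=0$; in this case $u$ vanishes on a fixed proportion of the annulus. Let $\zeta$ be a standard cut-off function between $B_r(y)$ and $B_{2r}(y)$, and set $\varphi:=\zeta(u-a)\in W^{m,p}_0(\Omega)$.

Poincar\'e's inequality on the annulus gives $\|\nm\varphi-\zeta\nm u\|_{L^p}^p\le CD$, and this difference is supported in the annulus. In particular $\|\varphi\|\le C$, so $|\int H\varphi|\le Cr^{n/2}$. Testing the equation with $\varphi$, we get $\int\zeta|\nm u|^p\le CD+Cr^{n/2}$. By \eqref{hardy} and \eqref{CZ},
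\[
\mathcal H(r)\le C\|\varphi\|^p\le C\big(\mathcal H(Rr)-\mathcal H(r)\big)+Cr^{n/2}.
\]
Iteration gives $\mathcal H(r)\le Cr^\beta$ for some $\beta>0$, uniformly in $y$. Since $r^{p-n}\int_{B_r(y)}|\nabla u|^p\le\mathcal H(r)$, Morrey's theorem bounds a H\"older norm of $u$.
\end{proof}

\end{document}
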